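# The Freidlin–Sheu formula for semimartingales on rays: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karatzas and Yan proved a change-of-variable formula for semimartingales on rays, for functions $g$ whose derivatives are controlled near the origin uniformly in the angle. We remove the uniformity and identify the term at the origin for every semimartingale on rays. We then give an explicit function $N_g$ of the angle with two properties. For Walsh Brownian motion $X$ with angular measure $\nu$, $g(X)$ is a semimartingale if and only if $N_g\in L^1(\nu)$. It is a semimartingale for all semimartingales on rays if and only if $N_g$ is bounded. We also obtain a sharp Engelbert–Schmidt zero–one law and a necessary and sufficient condition for the existence of Walsh diffusions.

## 1. Introduction

### 1.1 Setting

Filtrations satisfy the usual conditions. Points of the plane are written $(r,\theta)$ with $\theta\in E=[0,2\pi)$, and $g_\theta(r)=g(r,\theta)$.

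A *semimartingale on rays* [KY] is an adapted planar process $X=(R,\Theta)$ such that $R$ is a continuous semimartingale and $\Theta$ is constant on each *excursion interval*, that is, on each component of $O=\{t:R_t>0\}$. The last requirement amounts to continuity in the tree metric. Integrands involving $\Theta$ or a radial derivative are taken to be zero when $R=0$. Write
$$R=R_0+M+B+L,\qquad M+B=\int 1_O\,dR,\qquad L=\int 1_{\{R=0\}}\,dR,$$
where $M$ is a local martingale and $B$ has finite variation. The right local times $L^a$ of $R$ are normalized by $\int f(R)\,d\langle R\rangle=2\int f(a)L^a\,da$, so that $L^0=L$.

The process $X$ is a *Walsh semimartingale* with angular measure $\nu$ if, for every Borel $A\subset E$, the local time of $R1_A(\Theta)$ at $0$ is $\nu(A)L$. It is a *Walsh Brownian motion* if, in addition, $B=0$ and $M$ is a Brownian motion.

### 1.2 Previous results

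Change-of-variable formulas at such a vertex are due to Freidlin and Sheu [FS] for diffusions on finite graphs, Picard [P] for trees, Hajri and Touhami [HT] for Walsh Brownian motion, and Ichiba, Karatzas, Prokaj and Yan [IKPY] for Walsh semimartingales. Variable angular measures on finitely many rays appear in [MO].

For arbitrary sets of rays, the most general formula I know is that of Karatzas and Yan [KY, Theorems 2.12 and 2.16]. It is the one used in later work such as [BZ] and [T]. It assumes that each $g_\theta$ is a difference of convex functions and that, for one $\eta>0$ and one finite measure $\mu$,
$$\sup_\theta|g'_\theta(0)|<\infty,\qquad |g''_\theta|\le\mu\ \text{ on }(0,\eta)\ \text{ for all }\theta. \tag{KY}$$
The term at the origin is identified there for Walsh semimartingales, and only bounded otherwise.

The results of [KY] on integral functionals (Lemma 2.9) and on existence of Walsh diffusions (Theorem 3.14) also assume bounds uniform in $\theta$. Their Remark 2.11 notes that the condition for integral functionals is only sufficient, unlike its one-dimensional counterpart.

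For Walsh Brownian motion, the harmonic and excessive functions are described in [FK], and the Dirichlet form in [CF]. Abstract criteria for a function of a Markov process to be a semimartingale are given in [CJPS] and [F].

### 1.3 New results

A *kernel* is a Borel family $m=(m_\theta)$ of positive Radon measures on $(0,\infty)$. It defines a random measure $H^m$ on $O$: on an excursion interval with angle $\theta$,
$$H^m(dt)=\int m_\theta(da)\,dL^a_t .$$
If $m_\theta=2f(r,\theta)\,dr$, then $H^m(dt)=f(X_t)\,d\langle M\rangle_t$. Signed kernels are treated by linearity. For a measure $H$ on $O$, write $H_t=H(O\cap[0,t])$.

Let $\mathcal G$ be the class of Borel functions $g$ such that each $g_\theta$ is continuous on $[0,\infty)$ and locally a difference of convex functions on $(0,\infty)$. No uniformity in $\theta$ is assumed. Let $g'$ be the left radial derivative, $g''_\theta$ the second-derivative measure on $(0,\infty)$, and $g'_\theta(0)$ the right derivative at $0$ when it exists. Define a signed Radon measure on $O$ by
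$$F^g(dt)=g'(X_t)\,dB_t+H^{g''}(dt).$$

**Theorem 1.** *Let $X$ be any semimartingale on rays, and let $g\in\mathcal G$.*

*(a) There is a predictable process $(\nu_t)$ of probability measures on $E$, unique $P\otimes dL$-a.e., such that for each Borel $A$ the local time of $R1_A(\Theta)$ at $0$ is*
$$\Lambda_t(A):=\int_0^t\nu_s(A)\,dL_s .$$

*(b) The process $g(X)$ is a semimartingale if and only if, almost surely for all $t$,*
$$\int_0^t g'(X)^2\,d\langle M\rangle+|F^g|_t<\infty. \tag{1}$$
*In that case $g(X)$ is continuous.*

*(c) Suppose that (1) holds and that $g'_\theta(0)$ exists in $\mathbb R$ for every $\theta$. Then automatically $\int|g'_\theta(0)|\,\Lambda_t(d\theta)<\infty$, and*
$$g(X_t)=g(X_0)+\int_0^t g'(X)\,dM+F^g_t+\int_0^t\!\!\int_E g'_\theta(0)\,\nu_s(d\theta)\,dL_s. \tag{2}$$

Walsh semimartingales are exactly the case $\nu_t\equiv\nu$.

To make (1) explicit, define, for a positive measure $m$ on $(0,\infty)$,
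$$c(m)=\inf\{k\ge1:\ m((0,1/k))\le k\}\in[1,\infty].$$
This is within a factor $2$ of $\inf_{0<r\le1}\{1/r+m((0,r))\}$. For a Borel function $g$ that is continuous along each closed ray, put
$$N_g(\theta)=|g'_\theta(0)|+c(|g''_\theta|).$$
We set $N_g(\theta)=\infty$ unless $g''_\theta$ is a Radon measure on $(0,\infty)$ with finite variation near $0$. In the latter case $g'_\theta(0)$ exists. Finally, define finite random measures on $E$ by
$$\Gamma_t(A)=R_01_A(\Theta_0)+\Lambda_t(A)+\int_0^t1_A(\Theta)\,|dB| .$$

**Theorem 2.** *Let $X$ be a semimartingale on rays and $g\in\mathcal G$. If*
$$\int_E N_g\,d\Gamma_t<\infty\quad\text{a.s. for all }t, \tag{3}$$
*then $g(X)$ is a continuous semimartingale, both terms of $F^g$ have finite variation on compact time intervals, and (2) holds. If $B=0$ and $X_0=0$, then (3) is also necessary for $g(X)$ to be a semimartingale.*

When $B\ne0$, we claim only sufficiency of (3); the exact condition is then (1).

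**Theorem 3.** *Let $g$ be Borel and continuous along each closed ray.*

*(a) Let $X$ be a Walsh Brownian motion from the origin with angular measure $\nu$. Then $g(X)$ is a semimartingale if and only if $N_g\in L^1(\nu)$.*

*(b) The process $g(X)$ is a semimartingale for every semimartingale on rays $X$ if and only if $N_g$ is bounded. Equivalently, $g\in\mathcal G$ and, for some $\eta>0$,*
$$\sup_\theta\big\{|g'_\theta(0)|+|g''_\theta|((0,\eta))\big\}<\infty .$$

The class in (b) is strictly larger than the class given by (KY). For example, $g(r,\theta)=(r-\theta)^+$ has $g''_\theta=\delta_\theta$ for $\theta>0$, and no finite measure dominates all these masses near $0$.

For a given $\nu$ the class in (a) can be much larger still. For $\gamma\ge1$, the process $h(\Theta)R^\gamma$ is a semimartingale exactly when $\int|h|^{1/\gamma}d\nu<\infty$, whereas (KY) requires $h$ to be bounded.

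**Theorem 4 (zero–one law).** *Let $X$ be as in Theorem 3(a), let $f\ge0$ be Borel, and put $\kappa(\theta)=c(2f_\theta(r)\,dr)$.*

*(a) If $\int\kappa\,d\nu=\infty$, then almost surely $\int_0^tf(X_s)\,ds=\infty$ for all $t>0$.*

*(b) If $\int\kappa\,d\nu<\infty$, then almost surely the integral is finite for all small $t$. It is finite for all $t$ if, in addition, $f_\theta$ is locally integrable for $\nu$-a.e. $\theta$.*

Section 6 gives the existence criterion for Walsh diffusions (Theorem 5). Section 7 extends the control theorem of [KY] to controlled angular measures.

Several tools have classical ancestors. Lemma 1 is in the spirit of the Azéma–Yor balayage formula [RY, §VI.4]. The quantity $c(m)$ resembles those in Kac–Krein estimates for strings. Lemma 5 is a version, with a random parameter, of the converse to the Itô–Tanaka formula in [CJPS].

## 2. Preliminaries

We take $L^a_t$ continuous in $t$ and càdlàg in $a$. Almost surely, $dL^a$ is carried by $\{R=a\}$ for all $a$. Hence $|H^m|=H^{|m|}$ for signed kernels. A compact subset of $O$ meets finitely many excursion intervals, so $H^m$ is finite on it. Also, $H^m$ has no atoms.

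We use two standard facts about a continuous semimartingale $Y$ [RY, Chapters IV and VI].

* If $Y$ is locally constant on a predictable set $D$ with open sections, then $\int1_D\,dY=0$.
* We have $\int1_{\{Y=0\}}d\langle Y\rangle=0$. If $Y\ge0$, then $\int1_{\{Y=0\}}dY$ is the local time of $Y$ at $0$, and so is nondecreasing.

For fixed $n$, put $\beta_0=0$ and
$$\alpha_k=\inf\{t\ge\beta_{k-1}:R_t\ge2^{1-n}\},\qquad \beta_k=\inf\{t\ge\alpha_k:R_t\le2^{-n}\}.$$
The sets $O_n=\bigcup_k[\alpha_k,\beta_k]$ increase to $O$. Every compact subinterval of $O$ lies in a single $[\alpha_k,\beta_k]$ once $n$ is large. On $[\alpha_k,\beta_k]$ the angle is constant and $\mathcal F_{\alpha_k}$-measurable. It follows that $H^m_t$ is adapted, and that for $g\in\mathcal G$,
$$dg(X_t)=g'(X_t)\,dM_t+F^g(dt)\quad\text{on each }[\alpha_k,\beta_k]. \tag{4}$$

Formula (4) is the Itô–Tanaka formula with an $\mathcal F_{\alpha_k}$-measurable parameter, and the usual proof applies. Apply Itô's formula to $\int_0^1g_\theta(r-\delta v)j(v)\,dv$, where $j$ is a smooth probability density supported in $(0,1)$. As $\delta\downarrow0$, the first-order term converges by dominated convergence, and the second-order term by right-continuity of $a\mapsto L^a$.

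Finally, for $k\ge1$,
$$c(m)\le k\iff m((0,1/k))\le k. \tag{5}$$
Thus $\theta\mapsto c(m_\theta)$ is Borel, and $c(m^n)\uparrow c(m)$ when $m^n\uparrow m$. Also, $c(m)<\infty$ exactly when $m$ is finite near $0$.

## 3. Proof of Theorem 1

**Lemma 1.** *Let $Y$ be adapted, zero on $\{R=0\}$, and continuous on the closure of each excursion interval. Suppose that $Z$ is a continuous semimartingale and $Y-Z$ is constant on each excursion interval. Then $Y$ is a continuous semimartingale, and $\int1_O\,dY=\int1_O\,dZ$.*

*Proof.* Suppose $R_{t_0}=0$ and $R_t>0$. The excursion interval containing $t$ has an endpoint $v$ between $t_0$ and $t$ with $R_v=0$. Then $Y_t=Z_t-Z_v$, which tends to $0$ as $t\to t_0$. So $Y$ is continuous.

Fix $\varepsilon>0$. Consider the successive stochastic intervals that begin when $Y\ge\varepsilon/2$ and end when $Y\le\varepsilon/4$. They are locally finite in number, and each lies in an excursion interval. By Tanaka's formula,
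$$(Y-\varepsilon)^+-\int1_{\{Y>\varepsilon\}}\,dZ$$
is nondecreasing on each of them. It is constant between them.

Letting $\varepsilon\downarrow0$, dominated convergence shows that $Y^+-\int1_{\{Y>0\}}dZ$ is nondecreasing. Thus $Y^+$ is a semimartingale, and likewise $Y^-$. The last assertion holds because $Y-Z$ is locally constant on $O$. ∎

Let $\mathcal Y$ be the space of continuous semimartingales that vanish on $\{R=0\}$. For $Y\in\mathcal Y$ and Borel $A\subset E$, put
$$V(Y)=\int1_{\{R=0\}}\,dY,\qquad Y^A=1_A(\Theta)Y .$$

**Lemma 2.** *Let $Y\in\mathcal Y$.*

*(i) If $Y\ge0$ on $\{R<\delta\}$ for some $\delta>0$, then $V(Y)$ is nondecreasing.*

*(ii) We have $Y^A\in\mathcal Y$. If $A$ is the disjoint union of Borel sets $A_1,A_2,\dots$, then $V_t(Y^A)=\sum_jV_t(Y^{A_j})$, with convergence in probability.*

*Proof.* (i) The process $Y^-$ vanishes on the open set $\{R<\delta\}$, so $V(Y^-)=0$. The process $V(Y^+)$ is the integral of $1_{\{R=0\}}$ against the local time of $Y^+$ at $0$.

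(ii) Lemma 1, with $Z=\int1_A(\Theta)\,dY$, gives $Y^A\in\mathcal Y$ and
$$V(Y^A)=Y^A-Y^A_0-\int1_A(\Theta)\,dY. \tag{6}$$
Each term on the right is countably additive in $A$, the last by dominated convergence. ∎

**Proof of (a).** By (6), $\int1_{\{R^A=0\}}dR^A=V(R^A)$. So $V(R^A)$ is the local time of $R^A$ at $0$. Since $V(R^A)+V(R^{A^c})=L$, there is a predictable $h^A$ with values in $[0,1]$ such that $V(R^A)=\int h^A\,dL$ [JS, I.3.13].

Consider the finite measure $P(d\omega)\,e^{-L_t}dL_t$ on the predictable $\sigma$-field. Almost everywhere for this measure, $h^E=1$ and, by Lemma 2, $h^{\cup A_j}=\sum h^{A_j}$ for each disjoint sequence. The construction of regular conditional distributions, applied to $h^{[0,q]}$ for rational $q$, yields a predictable probability kernel $\nu_t$ with $\nu_\cdot(A)=h^A$ a.e. for each $A$. Uniqueness follows by testing on the same intervals.

**Proof of (b).** If (1) holds, then $Z=\int g'(X)\,dM+F^g$ is a continuous semimartingale. By (4), Lemma 1 applies to $Y=g(X)-g(0)$. Hence $Y\in\mathcal Y$ and
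$$g(X)=g(X_0)+\int g'(X)\,dM+F^g+V(Y). \tag{7}$$

Conversely, suppose that $Y$ is a semimartingale, hence càdlàg. It is continuous on $O$. A zero $t>0$ of $R$ is either a limit of zeros from the left or the right endpoint of an excursion interval. In both cases $Y_{t-}=0=Y_t$, so $Y$ is continuous.

Let $Y=Y_0+\tilde M+\tilde B$ be its canonical decomposition. Integrate $1_{O_n}$ against $Y$ and compare with (4). Uniqueness of the decomposition gives
$$\int_0^t1_{O_n}g'(X)^2\,d\langle M\rangle\le\langle\tilde M\rangle_t,\qquad |F^g|(O_n\cap[0,t])\le\int_0^t|d\tilde B| .$$
Letting $n\to\infty$ proves (1).

**Proof of (c).** Assume $g(0)=0$ and put $d(\theta)=g'_\theta(0)$. By (7), we must prove that $d$ is $\Lambda_t$-integrable and that $V_t(Y)=\int d\,d\Lambda_t$. We use only that $g$ is Borel, continuous along rays, radially differentiable at $0$, and that $g(X)\in\mathcal Y$. These properties pass to $g^+$ and $g^-$, so we may assume $g\ge0$.

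Fix $\varepsilon>0$. For rational $a\ge0$ and $\delta>0$, the sets
$$\{\theta:\ |g_\theta(r)-ar|\le\varepsilon r\ \text{ for all }r\le\delta\}$$
are Borel, and together they cover $E$. Make them disjoint to obtain a partition $(A_j)$, with associated constants $a_j,\delta_j$.

Both $Y^{A_j}-(a_j-\varepsilon)R^{A_j}$ and $(a_j+\varepsilon)R^{A_j}-Y^{A_j}$ are nonnegative on $\{R<\delta_j\}$. By Lemma 2(i),
$$|V_t(Y^{A_j})-a_j\Lambda_t(A_j)|\le\varepsilon\Lambda_t(A_j).$$
Also $|d-a_j|\le\varepsilon$ on $A_j$. Therefore
$$\Big|V_t(Y^{A_j})-\int_{A_j}d\,d\Lambda_t\Big|\le2\varepsilon\Lambda_t(A_j).$$
Both terms in the difference are nonnegative. Summing over $j$ and using Lemma 2(ii) shows that $\int d\,d\Lambda_t$ is finite and differs from $V_t(Y)$ by at most $2\varepsilon L_t$. Let $\varepsilon\downarrow0$. By continuity, the identity holds for all $t$ simultaneously. ∎

## 4. Proof of Theorem 2

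**Lemma 3.** *Let $h$ be predictable, and let $A_n\uparrow A$ be Borel subsets of $E$. Suppose that each $M^n=\int h1_{A_n}(\Theta)\,dM$ is well defined, and that $M^n\ge-G$ for a finite nondecreasing process $G$ not depending on $n$. Then $\int_0^th^21_A(\Theta)\,d\langle M\rangle<\infty$ a.s.*

*Proof.* Write $M^n=W^n(\langle M^n\rangle)$ with $W^n$ a Brownian motion. By the reflection principle,
$$P(G_t\le k,\ \langle M^n\rangle_t>u)\le P\big(\min_{[0,u]}W^n\ge-k\big)\le k/\sqrt u .$$
Let $n$, then $u$, then $k$ tend to infinity. ∎

**Lemma 4.** *Let $\kappa:E\to[1,\infty]$ be Borel, with $G_t=\int\kappa\,d\Gamma_t<\infty$ a.s. for all $t$. Then:*

*(i) $X$ never visits a ray with $\kappa=\infty$;*

*(ii) $\kappa(\Theta)$ is integrable with respect to $M$ and $B$;*

*(iii) $\kappa(\Theta)R$ is continuous. In particular, $K_t=\{s\le t:\kappa(\Theta_s)R_s\ge1\}$ is a compact subset of $O$.*

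*Proof.* Let $D=\{\kappa=\infty\}$. Then $\Gamma_t(D)=0$ for all $t$. By (6), $R^D$ is a nonnegative local martingale starting from $0$, so it vanishes. This proves (i).

Apply (2) to $r\kappa(\theta)1_{\{\kappa(\theta)\le n\}}$. Since this function is nonnegative,
$$\int\kappa(\Theta)1_{\{\kappa(\Theta)\le n\}}\,dM\ge-G .$$
Lemma 3 gives $\int_0^t\kappa(\Theta)^2d\langle M\rangle<\infty$. Also $\int_0^t\kappa(\Theta)|dB|\le G_t$. This proves (ii). Theorem 1(b), applied to $r\kappa1_{D^c}$, gives (iii). ∎

The next proposition is the central estimate. One direction uses a convex test function, and the other a bounded concave one.

**Proposition.** *Let $m$ be a kernel and $\kappa(\theta)=c(m_\theta)$.*

*(a) If $\int\kappa\,d\Gamma_t<\infty$ a.s. for all $t$, then $H^m_t<\infty$ a.s. for all $t$.*

*(b) If $B=0$, then for every bounded stopping time $\tau$,*
$$\mathbb E\int_{\{\kappa>1\}}\kappa\,d\Lambda_\tau\le1+\mathbb E H^m_\tau. \tag{8}$$
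*In particular, if $B=0$ and $H^m_t<\infty$ a.s. for all $t$, then $\int\kappa\,d\Lambda_t<\infty$ a.s. for all $t$.*

*Proof.* (a) Let $\hat m_\theta$ be the restriction of $m_\theta$ to $(0,1/\kappa(\theta))$. By (5), its mass is at most $\kappa(\theta)$. On $[0,t]$, the measure $H^{m-\hat m}$ is carried by the compact set $K_t\subset O$ of Lemma 4, so it is finite.

To treat $\hat m$, let $\hat m^\varepsilon$ be its restriction to $[\varepsilon,\infty)$, and put
$$\varphi^\varepsilon_\theta(r)=\int(r-a)^+\,\hat m^\varepsilon_\theta(da).$$
Then $0\le(\varphi^\varepsilon)'\le\kappa$, the derivative at the origin is zero, and $H^{\hat m^\varepsilon}_t<\infty$. By Lemma 4(ii), Theorem 1 applies and gives
$$H^{\hat m^\varepsilon}_t=\varphi^\varepsilon(X_t)-\varphi^\varepsilon(X_0)-\int_0^t(\varphi^\varepsilon)'(X)\,d(M+B).$$
As $\varepsilon\downarrow0$, the left side increases to $H^{\hat m}_t$. The right side converges in probability to a finite limit, by dominated convergence with dominating integrand $\kappa(\Theta)$.

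(b) By monotone convergence, we may assume that all $m_\theta$ are carried by $[1/n,\infty)$. Then $\kappa\le n$, and $m_\theta$ is finite on bounded sets.

Suppose $\kappa=\kappa(\theta)>1$. For $1\le k<\kappa$ we have $m_\theta((0,1/k))>k$. Letting $k\uparrow\kappa$ gives $m_\theta((0,1/\kappa])\ge\kappa$. Let $\tilde m_\theta\le m_\theta$ be the multiple of $m_\theta|_{(0,1/\kappa]}$ with total mass $\kappa$. If $\kappa(\theta)=1$, put $\tilde m_\theta=0$. Define
$$\psi_\theta(r)=\int(r\wedge a)\,\tilde m_\theta(da).$$
Then
$$0\le\psi\le1,\qquad 0\le\psi'\le n,\qquad \psi''=-\tilde m,\qquad \psi'_\theta(0)=\kappa1_{\{\kappa>1\}}.$$
By (2),
$$\int_{\{\kappa>1\}}\kappa\,d\Lambda_t=\psi(X_t)-\psi(X_0)+H^{\tilde m}_t-\int_0^t\psi'(X)\,dM .$$
Localize the last term and take expectations to obtain (8).

If $H^m$ is finite, it is continuous. The final assertion follows by taking $\tau=k\wedge\inf\{t:H^m_t\ge k\}$ and letting $k\to\infty$. ∎

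**Proof of Theorem 2.** Assume (3), and apply Lemma 4 with $\kappa=N_g$. The rays with $N_g=\infty$ are never visited and are $\Lambda_t$-null, so we may set $g=g(0)$ on them.

By (5), $|g'_\theta(r)|\le N_g(\theta)$ for $r\le1/N_g(\theta)$. Thus on $[0,t]$ the process $g'(X)$ is dominated by $N_g(\Theta)$ outside $K_t$, and it is pathwise bounded on $K_t$. It is therefore integrable with respect to $M$ and $B$. Part (a) of the Proposition gives $H^{|g''|}_t<\infty$. Now apply Theorem 1.

Conversely, let $B=0$ and $X_0=0$, so that $\Gamma=\Lambda$. If $g(X)$ is a semimartingale, then $H^{|g''|}_t=|F^g|_t<\infty$ by Theorem 1(b). Part (b) of the Proposition gives
$$\int c(|g''_\theta|)\,\Lambda_t(d\theta)<\infty .$$
By Lemma 4(i), we may set $g=g(0)$ on the rays where $c(|g''_\theta|)=\infty$. Then $g'_\theta(0)$ exists for every $\theta$, and Theorem 1(c) shows that it is $\Lambda_t$-integrable. This proves (3). ∎

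## 5. Proofs of Theorems 3 and 4

Let $X$ be a Walsh Brownian motion from the origin with angular measure $\nu$. Then $\Gamma_t=\Lambda_t=L_t\nu$, and $L_t>0$ for $t>0$. By Lemma 4(i), a $\nu$-null Borel set of rays is never visited.

**Lemma 5.** *Let $g$ be Borel and continuous along rays. If $g(X)$ is a semimartingale, then $g_\theta$ is locally a difference of convex functions on $(0,\infty)$ for $\nu$-a.e. $\theta$.*

*Proof.* The set of such $\theta$ is Borel, as one sees by testing $g''_\theta$ against countably many smooth functions. Let $\rho$ be the first time that $R=1$. Optional stopping for $R^A-\nu(A)L$ shows that $\Theta_\rho$ has law $\nu$.

Fix dyadic numbers $0<a<1<b$. In the filtration $(\mathcal F_{\rho+t})$, let $W$ be $R_{\rho+\cdot}$ stopped at its exit time $T$ from $(a,b)$. It is a stopped Brownian motion. Put
$$h=\frac{g_{\Theta_\rho}}{1+\max_{[a,b]}|g_{\Theta_\rho}|},\qquad Y=h(W).$$
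Then $Y$ is a continuous semimartingale with $|Y|\le1$. Let $\tau_k$ be the minimum of $T$ and the first time that the variation of its finite-variation part reaches $k$.

Take $\delta=2^{-n}$ with $a,b\in\delta\mathbb Z$. Let $0=T_0<T_1<\cdots$ be the successive times, up to $T$, at which $W$ has moved by $\delta$. Let $J=\min\{j:T_j\ge\tau_k\}$, which has finite mean. Put
$$\Delta(y)=h(y+\delta)+h(y-\delta)-2h(y),\qquad \xi_j=\operatorname{sgn}\Delta(W_{T_j}).$$
Conditioning at each $T_j$ gives
$$\tfrac12\,\mathbb E\sum_{j<J}|\Delta(W_{T_j})|=\mathbb E\sum_{j<J}\xi_j(Y_{T_{j+1}}-Y_{T_j})\le k+2 .$$
Indeed, the last sum is the integral over $[0,\tau_k]$ of a predictable process bounded by $1$ against $Y$, plus $\xi_{J-1}(Y_{T_J}-Y_{\tau_k})$.

For $y\in\delta\mathbb Z\cap(a,b)$, the discrete Tanaka formula gives
$$\delta\,\mathbb E\big[\#\{j<J:W_{T_j}=y\}\mid\mathcal F_\rho\big]=\mathbb E\big[|W_{T_J}-y|\mid\mathcal F_\rho\big]-|1-y|\ge G(y)-e_k .$$
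Here $G(y)=\mathbb E|W_T-y|-|1-y|$ is continuous and positive on $(a,b)$, and $e_k=(b-a)P(\tau_k<T\mid\mathcal F_\rho)$ decreases to $0$ a.s. Since $\Delta$ is $\mathcal F_\rho$-measurable,
$$\mathbb E\Big[\delta^{-1}\sum_y(G(y)-e_k)^+|\Delta(y)|\Big]\le2k+4 .$$

By Fatou's lemma, almost surely $\liminf_n\delta^{-1}\sum_{y\in K}|\Delta(y)|<\infty$ for every compact $K\subset(a,b)$. The measures with mass $\Delta(y)/\delta$ at the grid points converge to $h''$ as distributions. Hence $h''$ is a.s. a Radon measure on $(a,b)$. Let $a\downarrow0$ and $b\uparrow\infty$. ∎

**Proof of Theorem 3.** (a) By Lemma 5, either condition allows us to change $g$ on a $\nu$-null set of rays so that $g\in\mathcal G$. The assertion is then Theorem 2.

(b) If $N_g$ is bounded, then (3) always holds, because $\Gamma_t$ is finite. Otherwise choose $\theta_n$ with $N_g(\theta_n)\ge2^n$, and apply (a) with $\nu=\sum_{n\ge1}2^{-n}\delta_{\theta_n}$. The equivalent form of boundedness follows from (5). ∎

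**Proof of Theorem 4.** Put $H_t=\int_0^tf(X_s)\,ds$.

(a) Let $\tau=1\wedge\inf\{t:H_t>1\}$. By left-continuity, $H_\tau\le1$. Apply (8) to $2(f\wedge n)\,dr$ and let $n\to\infty$:
$$\mathbb E L_\tau\int_{\{\kappa>1\}}\kappa\,d\nu\le2 .$$
If $\int\kappa\,d\nu=\infty$, then $L_\tau=0$, so $\tau=0$ a.s. If $H_t$ were finite for some $t>0$, we would have $H_{0+}=0$ and so $\tau>0$.

(b) Part (a) of the Proposition applies to $f1_{\{r<1/\kappa(\theta)\}}$. By Lemma 4(iii), $\kappa(\Theta)R<1$ for small times, which gives the first assertion. For the second, set $f=0$ on the exceptional null set of rays and apply part (a) of the Proposition to $f$ itself. ∎

## 6. Existence of Walsh diffusions

Let $\ell:E\to(0,\infty]$ be Borel and bounded away from zero, and let $I=\{r<\ell(\theta)\}$. Fix $\eta\in(0,1]$ and Borel functions $\ell_n\uparrow\ell$ with $\eta\le\ell_n<\ell$. Let $S_n$ be the exit time from $I_n=\{r<\ell_n(\theta)\}$. Let $b,\sigma$ be Borel functions on $I\setminus\{0\}$. Integrands formed from them are zero at the origin.

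Following [KY, Definition 3.1], a *Walsh diffusion* with data $(b,\sigma,\nu)$ is a process $X$, on a space carrying a Brownian motion $W$, with the following properties.

* Each stopped process $X^{S_n}$ is a Walsh semimartingale with angular measure $\nu$, with $M=\int_0^{\cdot\wedge S_n}\sigma(X)\,dW$ and $B=\int_0^{\cdot\wedge S_n}b(X)\,dt$. The last integral converges absolutely.
* $X$ spends zero time at the origin.
* If $S=\lim S_n$ is finite, then $X$ converges at time $S$ to the end of a ray of $I$ and stays there.

We impose the Engelbert–Schmidt conditions separately on each ray:
$$\sigma\ne0,\qquad \int_0^r\frac{1+|b_\theta|}{\sigma_\theta^2}\,dy<\infty\quad\text{for all }\theta\text{ and }r<\ell(\theta). \tag{9}$$
Define
$$p_\theta(r)=\int_0^r\exp\Big(-2\int_0^y\frac{b_\theta}{\sigma_\theta^2}\Big)dy,\qquad w_\theta(r)=\int_0^r\frac{2(1+|b_\theta|)}{\sigma_\theta^2\,p'_\theta}\,dy,$$
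$$\Psi(\theta)=\inf_{0<r<\ell(\theta)}\Big\{\frac1{p_\theta(r)}+w_\theta(r)\Big\}.$$

**Theorem 5.** *Under (9), the following are equivalent:*

*(i) a Walsh diffusion starting from the origin exists;*

*(ii) $\Psi\in L^1(\nu)$;*

*(iii) from every point of $I$, a Walsh diffusion exists and is unique in law.*

Theorem 3.14 of [KY] assumes in addition that $(1+|b|)/\sigma^2$ is bounded on a punctured disc. This makes $\Psi$ bounded. Two examples with $\ell=\infty$ show the difference.

* If $b=0$ and $\sigma=\sigma(\theta)$, then $\Psi=2\sqrt2/|\sigma|$. The criterion is $1/|\sigma|\in L^1(\nu)$.
* If $\sigma=1$ and $b=b(\theta)$, the criterion is $b^+\in L^1(\nu)$. Indeed, $\Psi\ge2b^+$, and the choice $r=1/(1+b^+)$ gives $\Psi\le e^2(3+b^+)$.

*Proof.* We use the classical method of scale and time change [KS, §5.5], as [KY] does. The convergence of all terms at the origin now comes from Theorems 1 and 2 and the Proposition.

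*Step 1: a deterministic comparison.* Let $p^n_\theta$ equal $p_\theta$ on $[0,\ell_n(\theta)]$, continued affinely with the same slope. Let $q^n_\theta$ be its inverse. Let $m^n_\theta$ be the image under $p_\theta$ of $1_{\{r<\ell_n(\theta)\}}dw_\theta(r)$. At the point $p_\theta(r)$, with $r<\ell_n(\theta)$, the measures $m^n$ and $(q^n)''$ have densities
$$\frac{2(1+|b|)}{(\sigma p')^2}(r,\theta)\qquad\text{and}\qquad\frac{2b}{(\sigma p')^2}(r,\theta).$$
Hence $N_{q^n}\le1+c(m^n)$. We claim that
$$c(m^n_\theta)\le1+\Psi(\theta),\qquad \Psi(\theta)\le3\,c(m^n_\theta)/\eta. \tag{10}$$

For the first inequality, take $k=1+1/p(r)+w(r)$ in (5).

For the second, put $k=c(m^n_\theta)$. If $1/k\le p(\eta)$, choose $r$ with $p(r)=1/k$ to get $\Psi\le2k$. Otherwise $w(\eta)\le k$. Since $(1/p')'=2b/(\sigma^2p')$, we then have $1/p'\le1+k$ on $[0,\eta]$. Taking $r=\eta$ gives $\Psi\le(1+k)/\eta+k\le3k/\eta$.

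*Step 2: removing the drift.* Let $X$ be a Walsh diffusion from $x\in I_n$, stopped at $S_n$. The equation $bp'+\frac12\sigma^2p''=0$ gives $F^{p^n}=0$. By (9), the sets $A_j=\{N_{p^n}\le j\}$ increase to $E$. Theorem 2 gives
$$0\le p(X)1_{A_j}(\Theta)\le p(x)+\int p'(X)1_{A_j}(\Theta)\,dM+L .$$
By Lemma 3, $p'(X)$ is $M$-integrable. So Theorem 1 applies to $p^n1_A$ for every Borel $A$. It shows that $Y=(p(X),\Theta)$ is a Walsh semimartingale with angular measure $\nu$, no drift, and local time $L$. Its radial quadratic variation is
$$Q_t=\int_0^{t\wedge S_n}(\sigma p')^2(X)\,ds .$$

*Step 3: (i) implies (ii).* For the process $Y$,
$$H^{m^n}_t=\int_0^{t\wedge S_n}(1+|b|)(X)\,ds<\infty .$$
Part (b) of the Proposition gives $L_t\int c(m^n_\theta)\,\nu(d\theta)<\infty$.

If $x=0$, then $L$ cannot vanish identically almost surely. Otherwise $p(X)$ would be a nonnegative local martingale starting from $0$, and $X$ would stay at the origin. Thus $c(m^n)\in L^1(\nu)$, and (10) gives (ii).

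*Step 4: (ii) implies existence.* Let $Z$ be a Walsh Brownian motion from $(p(x),\arg x)$, with driving Brownian motion $\tilde W$ and local time $\tilde L$. Consider only those $n$ with $x\in I_n$.

By (10), $N_{q^n}$ is finite everywhere and $\nu$-integrable. By Theorem 2, $\tilde X^n=(q^n(Z),\arg Z)$ is a semimartingale on rays. Its exit time $\zeta_n$ from $I_n$ is a.s. finite, because the successive excursions of $Z$ that reach any given height have independent angles with law $\nu$.

The processes $\tilde X^n$ agree up to these exit times, and so define a process $\tilde X$ on $[0,\zeta)$, where $\zeta=\lim\zeta_n$. On $[0,\zeta_n]$, formula (2) gives, for each Borel $A$,
$$d\big(|\tilde X|1_A(\arg Z)\big)=1_A(\arg Z)\Big[\frac{d\tilde W}{p'(\tilde X)}+\frac{b}{(\sigma p')^2}(\tilde X)\,du\Big]+\nu(A)\,d\tilde L. \tag{11}$$
By part (a) of the Proposition, $\int_0^{\zeta_n}\frac{1+|b|}{(\sigma p')^2}(\tilde X)\,du<\infty$. Hence the clock
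$$T(u)=\int_0^u(\sigma p')^{-2}(\tilde X_v)\,dv$$
is finite, continuous and strictly increasing on $[0,\zeta)$.

Put $X_t=\tilde X_{T^{-1}(t)}$ for $t<S:=T(\zeta-)$. This process spends no time at the origin. By (11), it has angular measure $\nu$, drift $b(X)\,dt$, and $d\langle M\rangle=\sigma^2(X)\,dt$. Take $W=\int\sigma(X)^{-1}dM$, continued after $S$ by an independent Brownian motion.

It remains to check the behavior at $S$. If $\zeta=\infty$, then $S=\infty$. To see this, regard the integrand of $T$ as a function of $Z$, extended by $1$ outside the image of $I$. The successive cycles of $Z$ from the origin to the unit circle and back then contribute i.i.d. positive amounts.

If $\zeta<\infty$, then $Z_\zeta\ne0$, because $q^1(Z)$ is continuous and $q^1(Z_{\zeta_n})\ge\eta$. So $Z$ stays on one ray $\theta$ near time $\zeta$, and $|Z_\zeta|=\lim_np_\theta(\ell_n(\theta))$. Thus $X_t\to(\ell(\theta),\theta)$ as $t\uparrow S$, and we absorb $X$ there.

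*Step 5: uniqueness.* We use two known facts. A driftless Walsh semimartingale is, on an extended space, a Walsh Brownian motion with the same angular measure, run at its radial quadratic variation [KY, Proposition 3.4]. The law of Walsh Brownian motion is determined by $\nu$ and the starting point [IKPY, Proposition 7.2].

For any solution, Step 2 therefore gives $Y=Z\circ Q$. Define $\zeta_n$ and $T$ from this $Z$ as in Step 4. Since $X$ spends no time at the origin, $T(Q_t)=t\wedge S_n$. Comparing exit times gives $S_n=T(\zeta_n)$. So $X^{S_n}$ is the same functional of $Z$ as in Step 4. Letting $n\to\infty$ determines the law of $X$.

Finally, (iii) trivially implies (i). ∎

## 7. Controlling the angular measure

Consider the problem of [KY, §5]. A semimartingale on rays $X$ is absorbed on the unit circle and spends no time at the origin. Its radial drift and dispersion $(b_t,\sigma_t)$ are chosen in given sets $\mathcal K(X_t)\subset\mathbb R\times(0,\infty)$. The controller also chooses a stopping time $\tau$, and maximizes $\mathbb E\,u(X_\tau)$. The reward $u$ is bounded, Borel and tree-continuous, and $u(X_\infty)=\limsup_{t\to\infty}u(X_t)$.

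We keep Assumption 5.8 of [KY]. It says that the extreme values of $b/\sigma^2$ over $\mathcal K(x)$ are attained by Borel pairs which satisfy (9) with $\ell=1$, have $(1+|b|)/\sigma^2$ bounded near the origin, and have $p_\theta(1-)<\infty$.

Karatzas and Yan construct bounded tree-continuous functions $u^z\ge u$, for $z\ge u(0)$, which do not depend on $\nu$. On each ray, $u^z$ is the least majorant of $u$ that is at least $z$ at the origin and is concave with respect to a specified scale function. We use the following facts from their Proposition 5.12, Theorem 5.13 and the accompanying proofs.

1. On each ray, one scale function can be used for all $z\le\max u_\theta$, and one for all $z\ge\max u_\theta$. Consequently $0\le u^{z'}-u^z\le z'-z$ for $z'\ge z$. Also, $(u^z_\theta)'(0)$ decreases in $z$.
2. For $z>u(0)$, the function $u^z$ satisfies (KY), and $F^{u^z}\le0$ in the open disc for every admissible radial control. This is a computation along rays and does not involve $\nu$.
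3. For a fixed angular measure $\nu$, the value function is $u^{z(\nu)}$, where
$$z(\nu)=\inf\Big\{z\ge u(0):\int(u^z_\theta)'(0)\,\nu(d\theta)\le0\Big\}\le\sup u .$$

Theorem 1(a) allows the controller to act at the origin as well.

**Corollary 6.** *Let $\mathcal N$ be any nonempty set of probability measures on $E$. Admit all controlled processes as above whose angular measure satisfies $\nu_t\in\mathcal N$, $P\otimes dL$-a.e. Then the value function is $u^{z^*}$, where $z^*=\sup_{\nu\in\mathcal N}z(\nu)$. In particular, adaptive choice of the angular measure gives no gain over constant choices.*

*Proof.* By facts 1 and 3, constant choices give the lower bound $\sup_\nu u^{z(\nu)}=u^{z^*}$.

Let $z>z^*$. Then $\int(u^z_\theta)'(0)\,\nu(d\theta)\le0$ for every $\nu\in\mathcal N$. Apply (2) to $u^z$ up to the time when $R$ reaches $1-1/n$. The last term of (2) is nonincreasing, and so is $F^{u^z}$ by fact 2. Letting $n\to\infty$ shows that $u^z(X)$ is a bounded supermartingale. Hence $\mathbb E\,u(X_\tau)\le u^z(X_0)$. Let $z\downarrow z^*$. ∎

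## References

[BZ] E. Bayraktar, X. Zhang, *Embedding of Walsh Brownian motion*, arXiv:1905.12811.

[CF] Z.-Q. Chen, M. Fukushima, *One-point reflection*, Stochastic Process. Appl. 125 (2015).

[CJPS] E. Çinlar, J. Jacod, P. Protter, M. Sharpe, *Semimartingales and Markov processes*, Z. Wahrsch. Verw. Gebiete 54 (1980).

[F] M. Fukushima, *On semi-martingale characterizations of functionals of symmetric Markov processes*, Electron. J. Probab. 4 (1999).

[FK] P. Fitzsimmons, K. Kuter, *Harmonic functions on Walsh's Brownian motion*, Stochastic Process. Appl. 124 (2014).

[FS] M. Freidlin, S.-J. Sheu, *Diffusion processes on graphs: stochastic differential equations, large deviation principle*, Probab. Theory Related Fields 116 (2000).

[HT] H. Hajri, W. Touhami, *Itô's formula for Walsh's Brownian motion and applications*, Statist. Probab. Lett. 87 (2014).

[IKPY] T. Ichiba, I. Karatzas, V. Prokaj, M. Yan, *Stochastic integral equations for Walsh semimartingales*, Ann. Inst. H. Poincaré Probab. Statist. 54 (2018); arXiv:1505.02504.

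[JS] J. Jacod, A. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.

[KS] I. Karatzas, S. Shreve, *Brownian Motion and Stochastic Calculus*, 2nd ed., Springer, 1991.

[KY] I. Karatzas, M. Yan, *Semimartingales on rays, Walsh diffusions, and related problems of control and stopping*, Stochastic Process. Appl. 129 (2019); arXiv:1603.03124, whose numbering we follow.

[MO] M. Martinez, I. Ohavi, *Martingale problem for a Walsh spider process with spinning measure selected from its own local time*, arXiv:2310.19354.

[P] J. Picard, *Stochastic calculus and martingales on trees*, Ann. Inst. H. Poincaré Probab. Statist. 41 (2005).

[RY] D. Revuz, M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.

[T] W. Touhami, *Sticky Walsh diffusions with general spinning measures*, arXiv:2611.38737.
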